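\documentclass[1p,number,sort&compress]{elsarticle}
\usepackage{amsmath, mathrsfs, amssymb, enumerate}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\BB}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{frontmatter}
\title{Navier--Stokes equations with purely hereditary viscosity:\\
Global existence for large data, weak--strong uniqueness,\\ and the Newtonian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible Navier--Stokes equations are considered with the viscous term replaced entirely by a memory term $k*\Delta v$. Global solutions of Leray--Hopf type are constructed for all data of finite energy. In three dimensions, the result applies to completely monotone kernels with a singularity $t^{-\alpha}$, $\alpha>1/5$, and memory along particle paths is covered as well. Although the energy contains no derivative of the velocity, every solution is shown to have square integrable derivatives of each order below $(5\alpha-1)/4$. The resulting compactness fails for $\alpha\le 1/5$. Weak--strong uniqueness and convergence to a Navier--Stokes flow for vanishing relaxation time are also established. The analysis rests on an integration by parts in time for weighted means of exponentially decaying stress modes.
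\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{Problem statement and main result}

\noindent
We study incompressible flows whose stress has no instantaneous viscous part,
\begin{subequations}\label{NS}
\begin{align}
\partial_t v+\dv(v\otimes v)+\nabla\pi&=\dv\tau+f,\quad \dv v=0\quad\text{in }(0,T)\times\Omega,\label{NSa}\\
v|_{\partial\Omega}&=0,\quad v(0)=v_0,\label{NSb}
\end{align}
where, with $Dv=(\nabla v+\nabla v^{\mathsf T})/2$,
\begin{equation}\label{NSc}
\tau(t)=\int_0^t k(t-r)\,Dv(r)\diff r,\qquad k(t)=\int_{[0,\infty)}e^{-\lambda t}\diff\nu(\lambda).
\end{equation}
\end{subequations}
Thus $\dv\tau=\frac12\,k*\Delta v$. The set $\Omega$ is $\mathbb R^d$, the torus $\mathbb T^d$, or a bounded domain with smooth boundary. We allow $d\ge2$, but the case of interest is $d=3$. The nonnegative measure $\nu$ is the relaxation spectrum of the fluid.

As $k$ is a superposition of exponentials, we may write $\tau=\int\sigma\diff\nu$, where the modes $\sigma=\sigma(t,\lambda,x)$ solve
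\begin{equation}\label{modes}
\partial_t\sigma+\vartheta\,(v\cdot\nabla)\sigma+\lambda\sigma=Dv,\qquad\sigma(0)=\sigma_0,
\end{equation}
with $\vartheta=0$ and $\sigma_0=0$. We also admit an initial stress $\sigma_0\ne0$ and the value $\vartheta=1$. In the latter case, the integral in \eqref{NSc} is taken along particle paths, which makes the model Galilean invariant.

The question is whether the existence theorem of Leray \cite{Leray} and Hopf \cite{Hopf} remains true for \eqref{NS}. The energy balance bounds $v$ and $\sigma$, but not $\nabla v$, so the usual way of passing to the limit in $v\otimes v$ is closed. Our answer is phrased in terms of the dynamic viscosity
\begin{equation}\label{R}
R(\omega)=\int\frac{\lambda}{\lambda^2+\omega^2}\diff\nu(\lambda),
\end{equation}
which equals $\int_0^\infty k(t)\cos(\omega t)\diff t$ if $k$ is integrable. For $d=3$, it reads as follows.

\smallskip\noindent
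\emph{If $R(\omega)\ge c\,\omega^{\alpha-1}$ for $\omega\ge1$ with some $\alpha\in(1/5,1)$, then there is a global weak solution satisfying the energy inequality for all data of finite energy. Every solution of finite energy belongs to $L^2(0,T;W^{r,2})$ for all $r<(5\alpha-1)/4$.}
\smallskip

This includes the power law $k(t)=t^{-\alpha}$ as well as the relaxation moduli of the Rouse and Zimm theories of polymers, for which $\alpha=1/2$ and $\alpha=2/3$ (see \cite{DoiEdwards}).

The starting point of the proof is an idea of Eikmeier, Emmrich, and Kreusler \cite{EEK}, who treat monotone evolution equations with a single exponential kernel. They use the differential equation of the memory term to express the unknown through that term, which is more regular in space. From this they obtain integration-by-parts formulae and the spatial regularity of time averages. We use the same relation quantitatively. For each spatial frequency $N$, we average \eqref{modes} over the rates $\lambda\approx N^{1+d/2}$, test with the corresponding part of $v$, and move the time derivative onto the velocity. The momentum balance then closes the estimate.

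For $d=3$ and $\alpha\le1/5$, and in particular for bounded kernels, we do not decide whether Leray--Hopf solutions exist. We show that the compactness behind our proof is false for the power laws in this range. Neither choice of $\vartheta$ gives a frame-indifferent model, and objective stress rates are not treated.

\subsection{Literature overview}

\noindent
Problem \eqref{NS} was investigated by Barbu and Sritharan \cite{BarbuSritharan}, who proved local solvability in $\mathbb R^3$. Power law kernels were studied in $L^q$ by de Andrade, Silva, and Viana \cite{ASV}, and an abstract local theory is due to de Andrade and de Santana \cite{AS}. De Andrade \cite{Andrade} addresses norm inflation and well-posedness in critical spaces. For a single exponential, one arrives at the hyperbolic Navier--Stokes equations, whose small solutions are global by Racke and Saal \cite{RackeSaal}. As far as we know, these works give no global solution for three-dimensional data of arbitrary size.

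The large-data results known to us keep a term that bounds $\nabla v$ directly. A Newtonian viscosity is present in Gatti, Giorgi, and Pata \cite{GGP}, in the corotational model of Lions and Masmoudi \cite{LionsMasmoudi}, and in the work of Zvyagin and Orlov \cite{ZvyaginOrlov} on fractional memory along particle paths. Di Plinio, Giorgini, Pata, and Temam \cite{DGPT} remove the Newtonian viscosity but retain the Voigt term $-\Delta\partial_tv$.

That a singular kernel can provide compactness is known for Volterra equations with a monotone nonlinearity, see Londen \cite{Londen}, Gripenberg \cite{Gripenberg}, and Engler \cite{Engler}. There, the energy already controls the gradient of the unknown. Recovering the dissipation of an undamped variable from a mixed term goes back to Shizuta and Kawashima \cite{SK} and is central to hypocoercivity, see Villani \cite{Villani}. Our uniqueness class is modelled on the condition of Beir\~ao da Veiga \cite{BdV}. The counterexample uses Hill's vortex \cite{Hill}. Small, fast vortices on the torus also appear, in another context, in Bru\`e, Colombo, and Kumar \cite{BCK}.

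\subsection{Organisation of the paper}

\noindent
Section~2 fixes the function spaces. Section~3 contains the hypothesis on the kernel and the notion of solution. Existence (Theorem~\ref{Main}) is proved in Section~4 by a Galerkin method, the decisive estimate being Lemma~\ref{Key}. That section ends with the counterexample for $\alpha\le1/5$. Section~5 deals with stability, weak--strong uniqueness, and the Newtonian limit.

\section{Notation}

\noindent
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $(\cdot,\cdot)$ for the integral of a pointwise scalar product over $\Omega$. The norm of $L^p(0,T;L^q(\Omega))$ is denoted by $\|\cdot\|_{p,q}$, and $p'=p/(p-1)$. Weakly continuous functions form the space $\mathscr C_w$. The letter $c$ stands for constants that may change from line to line. A dyadic number is one of $1,2,4,\dots$

Let $H$ and $V$ be the closures of the smooth, compactly supported, solenoidal fields in $L^2$ and $W^{1,2}$, respectively. The Stokes operator $A$ is the self-adjoint operator in $H$ associated with the form $(Du,D\phi)$ on $V$. Let $\Pi_N$ be its spectral projection for $[0,N^2]$, and set $V_N=\Pi_NH$ and $\Pi_\infty=I$. Our test spaces are
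\[
\VV=\bigcap_{m\in\mathbb N}\operatorname{dom}(A^m),\qquad
\YY=\bigcap_{m\in\mathbb N}W^{m,2}(\Omega;\mathbb R^{d\times d}_{\mathrm{sym}}).
\]
The first contains all smooth, compactly supported, solenoidal fields. No boundary condition is imposed in the second.

The regularity theory of the Stokes system gives $\|\phi\|_{W^{2m,2}}\le c(\|\phi\|+\|A^m\phi\|)$, see Temam \cite[Ch.~I, Prop.~2.2]{Temam} for bounded domains. Hence $\Pi_N\phi\to\phi$ in every $W^{m,2}$ if $\phi\in\VV$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{Bernstein}
\|\nabla^m\phi\|_{L^r}\le c\,N^{m+\frac d2-\frac dr}\|\phi\|,\qquad \phi\in V_N,\ N\ge1,\ m\in\{0,1,2\},\ r\in[2,\infty].
\end{equation}
We also need the following form of Korn's inequality. If $u\in H$ and $G\in L^2(\Omega;\mathbb R^{d\times d}_{\mathrm{sym}})$, then
\begin{equation}\label{Korn}
-(u,\dv\psi)=(G,\psi)\ \text{ for all }\psi\in\YY\quad\Longrightarrow\quad u\in V,\ Du=G.
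\end{equation}
On $\mathbb R^d$ and $\mathbb T^d$, this follows by Fourier transformation. On a bounded domain, one applies the whole space case to the extension of $u$ by zero.

Finally, let $\HH=L^2(\nu;L^2(\Omega;\mathbb R^{d\times d}_{\mathrm{sym}}))$. Integration with respect to $\nu$ is abbreviated by $\av{\cdot}$, so that $\tau=\av\sigma$. The set of Borel functions $b$ on $[0,\infty)$ with $(1+\lambda)b(\lambda)$ bounded is called $\BB$.

\section{Main assumptions and preliminary results}

\noindent
{\bf Assumption~$(\mathbf K)$}
\begin{em}
The nonnegative Borel measure $\nu$ on $[0,\infty)$ satisfies
\begin{itemize}
\item[\em (i)] $\kappa:=\av{(1+\lambda)^{-1}}<\infty$ \quad (local integrability of $k$),
\end{itemize}
and there are $c_k>0$ and $\alpha\in\big(\frac{d-2}{d+2},1\big)$ such that
\begin{itemize}
\item[\em (ii)] $R(\omega)\ge c_k\,\omega^{\alpha-1}$ for all $\omega\ge1$ \quad (strength of the singularity).
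\end{itemize}
\end{em}

The range of $\alpha$ is chosen such that
\begin{equation}\label{s}
s:=1-\frac{(d+2)(1-\alpha)}4\in(0,1).
\end{equation}
For $d=3$, we have $s=(5\alpha-1)/4$.

Condition (ii) holds if $\nu([\omega,2\omega])\ge c\,\omega^\alpha$ for all large $\omega$. Examples are $k(t)=t^{-\alpha}e^{-\mu t}$ with $\mu\ge0$, for which $\diff\nu=(\lambda-\mu)_+^{\alpha-1}\diff\lambda/\Gamma(\alpha)$, and $k(t)=\sum_{j\ge1}\exp(-j^{1/\alpha}t)$. The Rouse and Zimm moduli are of the latter form.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{tau}
\|\av\sigma\|^2\le\av{\|\sigma\|}^2\le\kappa\,\big(\|\sigma\|_\HH^2+\|\sqrt\lambda\,\sigma\|_\HH^2\big).
\end{equation}
Therefore, all terms in the next definition are meaningful.

\begin{definition}\label{Def}
Let $v_0\in H$, $\sigma_0\in\HH$, and $f\in L^1(0,T;L^2)$. A pair $(v,\sigma)\in\mathscr C_w([0,T];H\times\HH)$ with $\sqrt\lambda\,\sigma\in L^2(0,T;\HH)$ and initial value $(v_0,\sigma_0)$ is a \emph{finite-energy solution} if
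\begin{subequations}\label{weak}
\begin{align}
(v,\phi)'&=(v\otimes v-\av\sigma,D\phi)+(f,\phi),\label{weaka}\\
(\av{b\sigma},\psi)'+(\av{\lambda b\sigma},\psi)&=\vartheta\,(\av{b\sigma},(v\cdot\nabla)\psi)-\av b\,(v,\dv\psi)\label{weakb}
\end{align}
\end{subequations}
in the sense of distributions on $(0,T)$ for all $\phi\in\VV$, $\psi\in\YY$, $b\in\BB$. It is a \emph{Leray--Hopf solution} if, in addition, for all $t\in[0,T]$
\begin{equation}\label{energy}
\frac12\|v(t)\|^2+\frac12\|\sigma(t)\|_\HH^2+\int_0^t\|\sqrt\lambda\,\sigma\|_\HH^2\diff r\le\frac12\|v_0\|^2+\frac12\|\sigma_0\|_\HH^2+\int_0^t(f,v)\diff r .
\end{equation}
\end{definition}

By \eqref{tau} and dominated convergence, it suffices to check \eqref{weakb} for $b$ of compact support. A Leray--Hopf solution is strongly continuous at $t=0$, as follows from \eqref{energy} and weak continuity.

The no-slip condition is contained in \eqref{weakb}, because $\psi$ need not vanish on $\partial\Omega$. To illustrate this, let $\vartheta=0$ and $\sigma_0=0$. Solving \eqref{weakb} for fixed $\psi$ gives $(\sigma(t,\lambda),\psi)=-\int_0^te^{-\lambda(t-r)}(v(r),\dv\psi)\diff r$ for $\nu$-almost all $\lambda$. Integration in $\lambda$ and \eqref{Korn} then yield
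\begin{equation}\label{original}
k*v\in L^2(0,T;V),\qquad\av\sigma=D(k*v).
\end{equation}
So $v$ solves \eqref{NS} in its original form.

The following lemma selects the mean of the modes that is adapted to a given time frequency.

\begin{lemma}\label{Mean}
Let $\omega>0$ and $R(\omega)>0$. Then $b_\omega(\lambda)=\lambda/\big(R(\omega)(\lambda^2+\omega^2)\big)$ belongs to $\BB$ and $\av{b_\omega}=1$. The fields $P=\av{b_\omega\sigma}$ and $Q=\av{\lambda b_\omega\sigma}$ satisfy
\[
\omega^2\|P\|^2+\|Q\|^2\le\frac{\|\sqrt\lambda\,\sigma\|_\HH^2}{R(\omega)},\qquad\|P\|^2\le\frac{\|\sigma\|_\HH^2}{2\omega R(\omega)} .
\]
\end{lemma}

\begin{proof}
Apply Jensen's inequality to the probability measure $b_\omega\nu$. Then use $(\omega^2+\lambda^2)b_\omega=\lambda/R(\omega)$ and $b_\omega\le1/(2\omega R(\omega))$. \qed
\end{proof}

\section{Main result: existence via Galerkin approximation}

\subsection{Galerkin approximation}

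\noindent
Let $n$ be dyadic. The velocity is sought in $V_n$ and the modes in a space $Y_n\subset\YY$. On $\mathbb R^d$ and $\mathbb T^d$, let $Y_n$ consist of the symmetric $L^2$-fields with Fourier support in $\{|\xi|\le\sqrt2\,n\}$. On a bounded domain, let $Y_n$ be spanned by $DV_n$ and the symmetric polynomial fields of degree at most $n$. In all cases, $Y_n$ is closed in $L^2$, contains $DV_n$, and increases with $n$. Moreover, $\|\nabla\psi\|\le c_n\|\psi\|$ on $Y_n$, and $\bigcup_nY_n$ is dense in $\YY$ for the norm of $W^{1,2}\cap W^{1,\infty}$.

We also truncate the spectrum. Choose $L_n\uparrow\infty$ with $\int_{(L_n,\infty)}\lambda^{-1}\diff\nu\le\frac12c_k\,n^{(\alpha-1)(1+d/2)}$, and let $\nu_n$ be the restriction of $\nu$ to $[0,L_n]$. This is a finite measure, and its dynamic viscosity obeys
\begin{equation}\label{Rn}
R_n(\omega)\ge\tfrac12c_k\,\omega^{\alpha-1},\qquad1\le\omega\le n^{1+d/2}.
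\end{equation}
Extending by zero, we regard $\HH_n=L^2(\nu_n;Y_n)$ as a subspace of $\HH$.

The approximate problem is to find $(v_n,\sigma_n)$ with values in $V_n\times\HH_n$ such that
\begin{subequations}\label{scheme}
\begin{align}
(v_n',\phi)&=(v_n\otimes v_n-\av{\sigma_n},D\phi)+(f,\phi),&&\phi\in V_n,\\
(\sigma_n'+\lambda\sigma_n,\Psi)_\HH&=\vartheta\,(\sigma_n,(v_n\cdot\nabla)\Psi)_\HH+(Dv_n,\av\Psi),&&\Psi\in\HH_n .
\end{align}
\end{subequations}
The initial value is the orthogonal projection of $(v_0,\sigma_0)$ onto $V_n\times\HH_n$. It converges to $(v_0,\sigma_0)$ as $n\to\infty$.

\subsection{Existence, uniqueness, and a priori estimates for the approximate problem}

\begin{theorem}[Approximate problem]\label{Approx}
Let Assumption~$(\mathbf K)$ hold, and let the data be as in Definition~\ref{Def}. Then \eqref{scheme} has a unique solution in $W^{1,1}(0,T;V_n\times\HH_n)$. It satisfies \eqref{energy} with equality, for its own initial value, and
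\begin{equation}\label{apriori}
\sup_{[0,T]}\big(\|v_n\|+\|\sigma_n\|_\HH\big)+\|\sqrt\lambda\,\sigma_n\|_{L^2(0,T;\HH)}+\|\av{\sigma_n}\|_{2,2}\le c\,\big(\|v_0\|+\|\sigma_0\|_\HH+\|f\|_{1,2}\big)
\end{equation}
with $c$ independent of $n$.
\end{theorem}

\begin{proof}
Problem \eqref{scheme} is an ordinary differential equation in the Hilbert space $V_n\times\HH_n$. Its linear and quadratic terms are bounded by \eqref{Bernstein}, the properties of $Y_n$, and the finiteness of $\nu_n$ and $L_n$. So there is a unique local solution.

Take $\phi=v_n$ and $\Psi=\sigma_n$. The convective terms vanish, and the two terms $(Dv_n,\av{\sigma_n})$ cancel. This gives the energy equality. Together with \eqref{tau}, it implies \eqref{apriori}, and hence the solution exists on $[0,T]$. \qed
\end{proof}

\subsection{Convergence of approximate solutions and existence of a Leray--Hopf solution}

\begin{theorem}[Existence and regularity]\label{Main}
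Let Assumption~$(\mathbf K)$ hold and let $\vartheta\in\{0,1\}$. For all $v_0\in H$, $\sigma_0\in\HH$, and $f\in L^1(0,T;L^2)$, there exists a Leray--Hopf solution $(v,\sigma)$. Along a subsequence, $(v_n(t),\sigma_n(t))\rightharpoonup(v(t),\sigma(t))$ in $H\times\HH$ for every $t$, and $v_n\to v$ in $L^2(0,T;L^2(\Omega\cap B))$ for every ball $B$.

Every finite-energy solution satisfies, with $s$ from \eqref{s},
\begin{equation}\label{reg}
\sup_{N\ge1}N^s\,\|v-\Pi_Nv\|_{2,2}<\infty .
\end{equation}
In particular, $v\in L^2(0,T;W^{r,2})$ for all $r<s$.
\end{theorem}

The approximations do not depend on $T$. If $f\in L^1_{\mathrm{loc}}([0,\infty);L^2)$, a diagonal sequence therefore gives a solution on $[0,\infty)$.

The proof relies on the next lemma. We state it for a linear system, so that it applies to approximations, to solutions, and to differences of solutions. The kernel $k_1$ is zero except in Corollary~\ref{Positive}.

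\begin{lemma}[Gain of regularity]\label{Key}
Let $n$ be dyadic or $n=\infty$, and let $\vartheta\in\{0,1\}$. Let $\nu$ satisfy Assumption~$(\mathbf K)$, where {\em (ii)} is required only for $\omega\le n^{1+d/2}$. Let $\|a\|_{\infty,2}\le M$ and $\|k_1\|_{L^1(0,T)}\le M$. Suppose that $(w,\sigma)\in\mathscr C_w([0,T];H\times\HH)$ with $w=\Pi_nw$ solves
\begin{subequations}\label{lin}
\begin{align}
(w,\phi)'&=(a\otimes w-S,D\phi)-(k_1*w,A\phi)+(f,\phi),\label{lina}\\
(\av{b\sigma},D\phi)'+(\av{\lambda b\sigma},D\phi)&=\vartheta\,(\av{b\sigma},(a\cdot\nabla)D\phi)+\av b\,(w,A\phi)\label{linb}
\end{align}
\end{subequations}
for all $b\in\BB$ and all $\phi\in V_N$ with finite $N\le n$, and that
\[
K:=\|w\|_{\infty,2}+\|\sigma\|_{L^\infty(0,T;\HH)}+\|\sqrt\lambda\,\sigma\|_{L^2(0,T;\HH)}+\|S\|_{2,2}+\|f\|_{1,2}<\infty .
\]
Then
\begin{equation}\label{gain}
\|w-\Pi_Nw\|_{2,2}\le c\,K N^{-s}\qquad\text{for all }N\ge1,
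\end{equation}
where $c$ depends only on $\Omega$, $\alpha$, $c_k$, $M$, and an upper bound for $T$.
\end{lemma}

\begin{proof}
By linearity, we may assume $K=1$. It is enough to consider dyadic $N$. Fix $N_0\ge1$ and set
\[
m_N=\min(N,N_0)^{-s},\qquad X=\sup_{N\text{ dyadic}}m_N^{-1}\,\|w-\Pi_Nw\|_{2,2}.
\]
Then $X\le N_0^s\sqrt T<\infty$. We bound $X$ independently of $N_0$. We will use that
\begin{equation}\label{m}
N^{-s}\le m_N,\qquad m_N\le m_{N'}\le(N/N')^s\,m_N\quad\text{for }N'\le N .
\end{equation}
Let $2\le N\le n$ and put
\[
\omega=N^{1+d/2},\qquad Z=(\Pi_N-\Pi_{N/2})H,\qquad z=(\Pi_N-\Pi_{N/2})w .
\]
The definition of $X$ gives $\|z\|_{2,2}\le2m_NX$.

\emph{Step 1: the time derivative of $z$.} We decompose $\Pi_Nw$ into dyadic pieces. By \eqref{Bernstein}, \eqref{m}, and $s<1\le d/2$,
\[
\|\Pi_Nw\|_{2,\infty}\le c+c\sum_{\substack{2\le N'\le N\\ N'\text{ dyadic}}}(N')^{d/2}m_{N'}X\le c\,N^{d/2}m_N(1+X).
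\]
For $\phi\in Z$, splitting $w=\Pi_Nw+(w-\Pi_Nw)$ and using \eqref{Bernstein} for $D\phi$ yields
\[
|(a\otimes w,D\phi)|\le c\,MN\big(\|\Pi_Nw\|_{L^\infty}+N^{d/2}\|w-\Pi_Nw\|\big)\|\phi\| .
\]
The term with $S$ contributes at most $N\le\omega m_N$ to the norm of $z'$ in $L^2(0,T;H)$. The term with $k_1$ contributes at most $MN^2\|z\|_{2,2}\le2M\omega m_NX$. Hence \eqref{lina} shows that $z\in W^{1,1}(0,T;Z)$ and
\begin{equation}\label{zprime}
z'=z_1+z_2,\qquad\|z_1\|_{2,2}\le c\,\omega\,m_N(1+X),\qquad\|z_2\|_{1,2}\le1,
\end{equation}
where $z_2$ is the projection of $f$ onto $Z$.

\emph{Step 2: the mean of the modes.} Let $P$ and $Q$ be as in Lemma~\ref{Mean} for this $\omega$. By \eqref{s}, we have $R(\omega)\ge c_k\,\omega^{\alpha-1}=c_kN^{2s-2}$. Since $\omega^{1/2}\ge N\ge N^s$, it follows that
\begin{equation}\label{PQ}
\omega\|P\|_{2,2}+\|Q\|_{2,2}\le c\,N^{1-s},\qquad\sup_{[0,T]}\|P\|\le c\,N^{1-2s}.
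\end{equation}
Equation \eqref{linb} with $b=b_\omega$ reads
\[
(P,D\phi)'=(Az,\phi)-(Q,D\phi)+\vartheta\,(P,(a\cdot\nabla)D\phi),\qquad\phi\in Z .
\]
By \eqref{Bernstein}, the right-hand side belongs to $L^2(0,T;Z')$. So the functional $\phi\mapsto(P,D\phi)$ lies in $W^{1,2}(0,T;Z')$, and the product rule applies to its pairing with $z$. We arrive at the integration-by-parts formula
\begin{equation}\label{IBP}
\int_0^T(Az,z)\diff t=\Big[(P,Dz)\Big]_0^T-\int_0^T(P,Dz')\diff t+\int_0^T\big((Q,Dz)-\vartheta\,(P,(a\cdot\nabla)Dz)\big)\diff t .
\end{equation}

\emph{Step 3: conclusion.} The left-hand side of \eqref{IBP} is at least $\frac14N^2\|z\|_{2,2}^2$. On the right, we use \eqref{Bernstein}, \eqref{zprime}, and \eqref{PQ}:
\begin{align*}
\Big|\Big[(P,Dz)\Big]_0^T\Big|+\int_0^T|(P,Dz_2)|\diff t&\le c\,N^{2-2s},\\
\int_0^T|(P,Dz_1)|\diff t&\le N\,\|P\|_{2,2}\|z_1\|_{2,2}\le c\,N^{2-s}m_N(1+X),\\
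\int_0^T\big(|(Q,Dz)|+|(P,(a\cdot\nabla)Dz)|\big)\diff t&\le c\,N\big(\|Q\|_{2,2}+M\omega\|P\|_{2,2}\big)\|z\|_{2,2}\le c\,N^{2-s}m_NX .
\end{align*}
Altogether,
\[
\|(\Pi_N-\Pi_{N/2})w\|_{2,2}^2\le c\,N^{-s}m_N(1+X).
\]
For $N>n$, the left-hand side vanishes. Since $s>0$, we can sum over all dyadic numbers above a given $N\ge1$ and find
\[
\|w-\Pi_Nw\|_{2,2}^2\le c\,N^{-s}m_N(1+X)\le c\,m_N^2(1+X).
\]
Thus $X^2\le c(1+X)$, so $X\le c$. Letting $N_0\to\infty$ proves \eqref{gain}. \qed
\end{proof}

\begin{cor}\label{Compact}
\begin{enumerate}[(i)]
\item A sequence of functions $w$ as in Lemma~\ref{Key}, with common $\alpha$, $c_k$, $M$ and bounded $K$, is relatively compact in $L^2(0,T;L^2(\Omega\cap B))$ for every ball $B$. The measure $\nu$ and the number $n$ may vary along the sequence.
\item Let $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{pq}
\frac1p+\frac d{2sq}<1 .
\end{equation}
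Then every $w$ as in Lemma~\ref{Key} obeys $\|w\|_{2p',2q'}\le cK$, and $\|w-\Pi_Nw\|_{2p',2q'}\to0$ as $N\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
For fixed $N$, the functions $\Pi_Nw$ are bounded in $L^2(0,T;W^{1,2})$ and, by \eqref{lina}, in $W^{1,1}(0,T;L^2)$. Such a set is relatively compact in $L^2(0,T;L^2(\Omega\cap B))$, see Simon \cite[Cor.~4]{Simon}. The remainders $w-\Pi_Nw$ are uniformly small by \eqref{gain}. This proves (i).

For $z=(\Pi_N-\Pi_{N/2})w$, we infer from \eqref{Bernstein} and \eqref{gain} that
\[
\|z\|_{2p',2q'}\le c\,N^{d/(2q)}\|z\|_{\infty,2}^{1/p}\,\|z\|_{2,2}^{1/p'}\le c\,K\,N^{d/(2q)-s/p'} .
\]
The exponent is negative by \eqref{pq}. Summation over dyadic $N$ proves (ii). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{Main}]
For $\phi\in\VV$ and $v\in H$, we have $-(v,\dv D\phi)=(v,A\phi)$. So a finite-energy solution satisfies \eqref{lin} with $n=\infty$, $w=a=v$, and $S=\av\sigma$. Lemma~\ref{Key} gives \eqref{reg}. This implies $v\in L^2(0,T;\operatorname{dom}(A^{r/2}))$ for $r<s$, and $\operatorname{dom}(A^{r/2})\subset W^{r,2}$ by interpolation.

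We turn to existence. As $DV_n\subset Y_n$, the pair $(v_n,\sigma_n)$ satisfies \eqref{lin} for the measure $\nu_n$, with $w=a=v_n$ and $S=\av{\sigma_n}$. By \eqref{Rn} and \eqref{apriori}, Corollary~\ref{Compact}(i) applies to $\{v_n\}$.

Let $\phi\in\bigcup_nV_n$, $\psi\in\bigcup_nY_n$, and let $b\in\BB$ have compact support. For large $n$, the pair $(v_n,\sigma_n)$ satisfies \eqref{weak} with these test functions. By \eqref{apriori}, the functions $(v_n,\phi)$ and $(\sigma_n,b\psi)_\HH$ are thus equicontinuous on $[0,T]$. Such $\phi$ and $b\psi$ span dense subspaces of the separable spaces $H$ and $\HH$. The Arzel\`a--Ascoli theorem now provides a subsequence and $(v,\sigma)\in\mathscr C_w([0,T];H\times\HH)$ such that
\begin{align*}
(v_n(t),\sigma_n(t))&\rightharpoonup(v(t),\sigma(t))&&\text{in }H\times\HH\text{ for all }t\in[0,T],\\
\sqrt\lambda\,\sigma_n&\rightharpoonup\sqrt\lambda\,\sigma&&\text{in }L^2(0,T;\HH),\\
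v_n&\to v&&\text{in }L^2(0,T;L^2(\Omega\cap B))\text{ for all balls }B .
\end{align*}
In particular, $(v,\sigma)$ takes the initial value $(v_0,\sigma_0)$.

By \eqref{tau}, the fields $\av{\sigma_n}$, $\av{b\sigma_n}$, and $\av{\lambda b\sigma_n}$ converge weakly in $L^2(0,T;L^2)$ to the corresponding means of $\sigma$. The functions $D\phi$ and $\nabla\psi$ are bounded, and they tend to zero at infinity if $\Omega=\mathbb R^d$. Consequently,
\[
(v_n\otimes v_n,D\phi)\to(v\otimes v,D\phi)\ \text{ in }L^1(0,T),\qquad(v_n\cdot\nabla)\psi\to(v\cdot\nabla)\psi\ \text{ in }L^2(0,T;L^2).
\]
We obtain \eqref{weak} for the above test functions, and then by density for all $\phi\in\VV$, $\psi\in\YY$, $b\in\BB$. Finally, \eqref{energy} follows from the energy equality for $(v_n,\sigma_n)$ and weak lower semicontinuity. \qed
\end{proof}

For $\vartheta=0$, complete monotonicity of the kernel can be dispensed with.

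\begin{cor}[Kernels of positive type]\label{Positive}
Let $k\in L^1(0,\infty)$ satisfy $\int_0^\infty k(t)\cos(\omega t)\diff t\ge c\,(1+\omega)^{\alpha-1}$ for all $\omega\ge0$, where $\alpha\in\big(\frac{d-2}{d+2},1\big)$. For all $v_0\in H$ and $f\in L^1(0,T;L^2)$, there is $v\in\mathscr C_w([0,T];H)$ with $v(0)=v_0$ and
\[
(v,\phi)'=(v\otimes v,D\phi)-(k*v,A\phi)+(f,\phi),\qquad\phi\in\VV .
\]
It satisfies \eqref{reg} and $\|v(t)\|^2\le\|v_0\|^2+2\int_0^t(f,v)\diff r$ for all $t$.
\end{cor}

\begin{proof}
Write $k=k_0+k_1$ with $k_0(t)=\delta\,t^{-\alpha}e^{-t}$. The kernel $k_0$ satisfies Assumption~$(\mathbf K)$, and its cosine transform is $\delta\,\Gamma(1-\alpha)\operatorname{Re}(1+i\omega)^{\alpha-1}$. For small $\delta>0$, the cosine transform of $k_1$ is therefore nonnegative.

Use \eqref{scheme} for $k_0$ with $\vartheta=0$ and $\sigma_0=0$, and add $-(k_1*v_n,A\phi)$ to the right-hand side of the first equation. This is a bounded linear Volterra term, so local solvability persists. The left-hand side of the energy equality gains the term $\int_0^t(k_1*A^{1/2}v_n,A^{1/2}v_n)\diff r$, which is nonnegative by Plancherel's theorem. Hence \eqref{apriori} remains valid. Lemma~\ref{Key} allows for the new term, which passes to the weak limit by linearity. The proof of Theorem~\ref{Main} and \eqref{original} for $k_0$ give the assertion. \qed
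\end{proof}

\subsection{Sharpness of the threshold}

\noindent
Corollary~\ref{Compact}(i) asks only for bounded data, and it tolerates an additional stress that is bounded in $L^2(0,T;L^2)$. We show that this compactness holds for the power law in three dimensions only if $\alpha>1/5$.

\begin{theorem}[Loss of compactness]\label{Sharp}
Let $\Omega=\mathbb T^3$, $\vartheta=0$, and $k(t)=t^{-\alpha}$ with $0<\alpha\le1/5$. For small $\ell>0$, there are pairs $(v_\ell,\sigma_\ell)$ with $\sigma_\ell(0)=0$ that solve \eqref{weak} with a force $f_\ell+\dv G_\ell$ in place of $f$, such that
\[
\sup_{[0,T]}\big(\|\sigma_\ell\|_\HH^2+\|\sqrt\lambda\,\sigma_\ell\|_\HH^2+\|G_\ell\|^2\big)\le c\,\ell^{(1-5\alpha)/2},\qquad\|f_\ell\|_{\infty,2}\le c\,\ell^{1/2}.
\]
For all $t$, we have $c^{-1}\le\|v_\ell(t)\|\le c$, whereas $v_\ell(t)\rightharpoonup0$ as $\ell\to0$.
\end{theorem}

\begin{proof}
For a unit vector $e$, Hill's vortex is the Lipschitz continuous, solenoidal field
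\[
U(x)=e+\tfrac32\big((1-2|x|^2)e+(e\cdot x)x\big)\ \ (|x|\le1),\qquad U(x)=\frac{3(e\cdot x)x-|x|^2e}{2|x|^5}\ \ (|x|>1).
\]
Direct computation gives
\begin{equation}\label{Hill}
\zeta:=\curl U=\tfrac{15}2\,(e\times x)\,\mathbf 1_{\{|x|<1\}},\qquad\zeta\times(U-e)=\tfrac{45}8\,\nabla\big((1-|x|^2)_+\,|e\times x|^2\big).
\end{equation}
Regard $\zeta_\ell=\ell^{-5/2}\zeta(\cdot/\ell)$ as a field on $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$. It is solenoidal and has mean zero. Put $U_\ell=\curl(-\Delta)^{-1}\zeta_\ell$, so that $\curl U_\ell=\zeta_\ell$.

Near the origin, the periodic Green function differs from $1/(4\pi|x|)$ by a smooth function. As $\zeta_\ell$ has mean zero, we get
\[
U_\ell=\ell^{-3/2}U(\cdot/\ell)+r_\ell,\qquad|r_\ell|\le c\,\ell\,\|\zeta_\ell\|_{L^1}\le c\,\ell^{3/2}\qquad\text{on }\{|x|\le\ell\}.
\]
In particular, $\|U_\ell\|\ge c^{-1}$. The Fourier transform of the indicator function of the unit ball has a gradient bounded by $c|\xi|(1+|\xi|)^{-3}$. So the Fourier coefficients of $U_\ell$ obey
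\begin{equation}\label{Fourier}
|\widehat U_\ell(\xi)|\le c\,\ell^{3/2}(1+\ell|\xi|)^{-3},\qquad\xi\in\mathbb Z^3,
\end{equation}
uniformly in $e$. Hence $\|U_\ell\|\le c$, and all translates of $U_\ell$ tend weakly to zero.

Let $y=\ell^{-3/2}e$ and $v_\ell(t,x)=U_\ell(x-ty)$. We have
\[
((U_\ell-y)\cdot\nabla)U_\ell=\zeta_\ell\times(U_\ell-y)+\tfrac12\nabla|U_\ell-y|^2 .
\]
By \eqref{Hill}, this equals $\zeta_\ell\times r_\ell$ up to a gradient. Thus $v_\ell$ solves the Euler equations with the force $f_\ell(t,x)=(\zeta_\ell\times r_\ell)(x-ty)$. Since $\|\zeta_\ell\|=c\,\ell^{-1}$, we have $\|f_\ell(t)\|\le c\,\ell^{1/2}$. Setting
\[
\sigma_\ell(t,\lambda)=\int_0^te^{-\lambda(t-r)}Dv_\ell(r)\diff r,\qquad G_\ell=-\av{\sigma_\ell},
\]
we obtain a solution of \eqref{weak} with the force $f_\ell+\dv G_\ell$.

It remains to choose $e$. For real $\omega$ and $t\le T$, we have
\[
\Big|\int_0^te^{-\lambda(t-r)-i\omega r}\diff r\Big|^2\le\frac c{1+\lambda^2+\omega^2},\qquad\int_0^\infty\frac{(1+\lambda)\lambda^{\alpha-1}}{1+\lambda^2+\omega^2}\diff\lambda\le c\,|\omega|^{\alpha-1}.
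\]
Parseval's identity and \eqref{Fourier} therefore give
\[
\|\sigma_\ell(t)\|_\HH^2+\|\sqrt\lambda\,\sigma_\ell(t)\|_\HH^2\le c\,\ell^3\sum_{\xi\ne0}\frac{|\xi|^2\,|\xi\cdot y|^{\alpha-1}}{(1+\ell|\xi|)^6}.
\]
The mean of $|\xi\cdot e|^{\alpha-1}$ over the unit sphere is $|\xi|^{\alpha-1}/\alpha$. So for some $e=e(\ell)$, the right-hand side is at most
\[
c\,\ell^{3+3(1-\alpha)/2}\sum_{\xi\ne0}\frac{|\xi|^{1+\alpha}}{(1+\ell|\xi|)^6}\le c\,\ell^{(1-5\alpha)/2}.
\]
The bound for $G_\ell$ follows from \eqref{tau}. \qed
\end{proof}

For $\alpha<1/5$, the forces and the dissipation both vanish in the limit, while the kinetic energy does not. The theorem marks the limit of compactness based on the energy bounds. It does not exclude the existence of solutions.

\section{Uniqueness and dependence on the problem data}

\noindent
Uniqueness of Leray--Hopf solutions is not claimed in general. We prove that a solution with a sufficiently integrable gradient is stable among all Leray--Hopf solutions. As $v$ need not take values in $V$, the coupling terms are cancelled at the level of Steklov averages, following \cite[Section~5]{EEK}. Afterwards, we let the relaxation times tend to zero.

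\begin{theorem}[Stability]\label{Stab}
Let Assumption~$(\mathbf K)$ hold and let $\vartheta=0$. Let $(v,\sigma)$ and $(u,\rho)$ be Leray--Hopf solutions with data $(v_0,\sigma_0,f)$ and $(u_0,\rho_0,g)$. Suppose that $\nabla u\in L^p(0,T;L^q)$ for some $p,q\in(1,\infty)$ satisfying \eqref{pq}. Then
\begin{multline*}
\sup_{[0,T]}\big(\|v-u\|^2+\|\sigma-\rho\|_\HH^2\big)+\int_0^T\|\sqrt\lambda\,(\sigma-\rho)\|_\HH^2\diff t\\
\le c\,\big(\|v_0-u_0\|^2+\|\sigma_0-\rho_0\|_\HH^2+\|f-g\|_{1,2}^2\big).
\end{multline*}
The constant depends on the two solutions only through $\|\nabla u\|_{p,q}$ and $\|u+v\|_{\infty,2}$.
\end{theorem}

\begin{proof}
Let $E=L^{2p'}(0,T;L^{2q'})$. By Corollary~\ref{Compact}(ii), $u$ and $v$ belong to $E$. Hence $v\otimes v\in L^{p'}(0,T;L^{q'})$ and $\dv(u\otimes u)=(u\cdot\nabla)u\in E'$.

Write $v^h(t)=h^{-1}\int_t^{t+h}v\diff r$, and likewise for other functions. Average \eqref{weakb} in time with $b=\mathbf 1_{[0,L]}$, where $\nu([0,L])>0$. Then \eqref{Korn} shows that $v^h(t)\in V$. Letting $b$ vary, we obtain $(\sigma^h)'+\lambda\sigma^h=Dv^h$ for $\nu$-almost all $\lambda$. The same holds for $(u,\rho)$. We multiply these equations by $\rho^h$ and $\sigma^h$, respectively, and integrate over $\lambda\le L$. Letting $L\to\infty$ by means of \eqref{tau} gives
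\begin{equation}\label{cross1}
(\sigma^h,\rho^h)_\HH'+2(\sqrt\lambda\,\sigma^h,\sqrt\lambda\,\rho^h)_\HH=(Dv^h,\av{\rho^h})+(Du^h,\av{\sigma^h}).
\end{equation}
The averaged momentum equations are
\begin{align*}
((v^h)',\phi)&=((v\otimes v)^h-\av{\sigma^h},D\phi)+(f^h,\phi),\\
((u^h)',\phi)&=-(((u\cdot\nabla)u)^h,\phi)-(\av{\rho^h},D\phi)+(g^h,\phi).
\end{align*}
The second extends to all $\phi\in V$, because $d/(2q)<1$ implies $V\subset L^{2q'}$. The first extends to all $\phi\in V$ with $\nabla\phi\in L^q$. On $\mathbb R^d$ and $\mathbb T^d$, this follows by mollification. On a bounded smooth domain, it follows from the density of the smooth, compactly supported, solenoidal fields among the solenoidal fields in $W^{1,\max(2,q)}_0$, see Galdi \cite[Thm.~III.4.1]{Galdi}.

We insert $\phi=u^h$ in the first equation and $\phi=v^h$ in the second, and add \eqref{cross1}. The terms with $\av{\sigma^h}$ and $\av{\rho^h}$ cancel. Now integrate in time and let $h\to0$, using the strong continuity at $t=0$. With $w=v-u$, we find for almost all $t$
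\begin{equation}\label{cross2}
\Big[(v,u)+(\sigma,\rho)_\HH\Big]_0^t+2\int_0^t(\sqrt\lambda\,\sigma,\sqrt\lambda\,\rho)_\HH\diff r=\int_0^t\big(((w\cdot\nabla)u,v)+(f,u)+(g,v)\big)\diff r .
\end{equation}
We have $((\Pi_Nw\cdot\nabla)u,u)=\frac12(\Pi_Nw,\nabla|u|^2)=0$, and $\Pi_Nw\to w$ in $E$. So the first term on the right may be replaced by $((w\cdot\nabla)u,w)$.

Subtract \eqref{cross2} from the sum of the two energy inequalities. By weak lower semicontinuity, the result holds for every $t$. Let $e(t)$ be the left-hand side of the assertion with $t$ in place of $T$, and let $d_0$ be the bracket on its right-hand side. Young's inequality for the term $(f-g,w)$ leads to
\begin{equation}\label{rel}
e(t)\le c\,d_0+c\int_0^t\!\!\int_\Omega|\nabla u|\,|w|^2\diff x\diff r .
\end{equation}
Since $D\phi$ is symmetric, $(w,\sigma-\rho)$ solves \eqref{lin} with $a=v+u$, $S=\av{\sigma-\rho}$, and the force $f-g$. Corollary~\ref{Compact}(ii) on $(0,t)$ gives
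\[
\|w\|_{L^{2p'}(0,t;L^{2q'})}^2\le c\,(e(t)+d_0).
\]
Choose $0=t_0<\dots<t_J=T$ with $\|\nabla u\|_{L^p(t_{j-1},t_j;L^q)}\le\delta$ and $J\le1+(\|\nabla u\|_{p,q}/\delta)^p$. Then \eqref{rel} and H\"older's inequality yield
\[
e(t_j)\le c\,d_0+c\,\|\nabla u\|_{p,q}\,(e(t_{j-1})+d_0)+c\,\delta\,(e(t_j)+d_0).
\]
For small $\delta$, the term $c\,\delta\,e(t_j)$ is absorbed on the left. As $e(0)\le d_0$, induction on $j$ completes the proof. \qed
\end{proof}

Taking equal data gives the following consequence.

\begin{cor}[Weak--strong uniqueness]
Let Assumption~$(\mathbf K)$ hold and let $\vartheta=0$. If a Leray--Hopf solution $(u,\rho)$ satisfies $\nabla u\in L^p(0,T;L^q)$ with $p,q\in(1,\infty)$ as in \eqref{pq}, then it is the only Leray--Hopf solution with its data. In this case, the convergence in Theorem~\ref{Main} holds for the whole sequence.
\end{cor}

Our last result recovers the classical equations, without any restriction on the size of the data or on $T$.

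\begin{theorem}[Newtonian limit]
Let Assumption~$(\mathbf K)$ hold with $\eta:=\int_0^\infty k\diff t<\infty$, and let $\vartheta\in\{0,1\}$. For $\varepsilon\in(0,1]$, let $(v_\varepsilon,\sigma_\varepsilon)$ be a Leray--Hopf solution for the kernel $\varepsilon^{-1}k(\cdot/\varepsilon)$ and the data $(v_0,0,f)$. Every sequence $\varepsilon\to0$ has a subsequence such that $v_\varepsilon\to v$ in $L^2(0,T;L^2(\Omega\cap B))$ for all balls $B$. The limit belongs to $\mathscr C_w([0,T];H)\cap L^2(0,T;V)$ and is a weak solution of
\[
\partial_tv+\dv(v\otimes v)+\nabla\pi=\tfrac\eta2\,\Delta v+f,\qquad v(0)=v_0,
\]
with $\frac12\|v(t)\|^2+\eta\int_0^t\|Dv\|^2\diff r\le\frac12\|v_0\|^2+\int_0^t(f,v)\diff r$ for all $t$.
\end{theorem}

\begin{proof}
Here $\av\cdot$ and $\HH$ refer to the measure $\nu_\varepsilon$ of the rescaled kernel. Its dynamic viscosity is $R(\varepsilon\omega)\ge R(\omega)$, and $\av{\lambda^{-1}}=\eta$. So $\tau_\varepsilon=\av{\sigma_\varepsilon}$ satisfies
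\begin{equation}\label{taueps}
\|\tau_\varepsilon\|^2\le\eta\,\|\sqrt\lambda\,\sigma_\varepsilon\|_\HH^2 .
\end{equation}
By \eqref{energy}, the hypotheses of Corollary~\ref{Compact}(i) hold uniformly in $\varepsilon$. As in the proof of Theorem~\ref{Main}, a subsequence of $v_\varepsilon$ converges to some $v\in\mathscr C_w([0,T];H)$, locally strongly and weakly at each time. We may also assume $\tau_\varepsilon\rightharpoonup\tau$ in $L^2(0,T;L^2)$. The limit satisfies \eqref{weaka} with $\tau$ in place of $\av\sigma$.

To identify $\tau$, take $b=\lambda^{-1}\mathbf 1_{\{\lambda\ge\varepsilon^{-1/2}\}}$ in \eqref{weakb}. Then $\eta-\av b=\int_{(0,\sqrt\varepsilon)}\lambda^{-1}\diff\nu\to0$. The Cauchy--Schwarz inequality gives
\[
\|\av{b\sigma_\varepsilon}\|^2\le\sqrt\varepsilon\,\eta\,\|\sigma_\varepsilon\|_\HH^2,\qquad\|\tau_\varepsilon-\av{\lambda b\sigma_\varepsilon}\|^2\le(\eta-\av b)\,\|\sqrt\lambda\,\sigma_\varepsilon\|_\HH^2 .
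\]
In the limit, \eqref{weakb} thus becomes $(\tau,\psi)=-\eta\,(v,\dv\psi)$ for all $\psi\in\YY$ and almost all $t$. By \eqref{Korn}, $v\in L^2(0,T;V)$ and $\tau=\eta\,Dv$. The energy inequality follows from \eqref{energy}, \eqref{taueps}, and weak lower semicontinuity. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{BarbuSritharan} V.~Barbu, S.~S.~Sritharan, Navier--Stokes equation with hereditary viscosity, Z. Angew. Math. Phys. 54 (2003) 449--461.
\bibitem{BdV} H.~Beir\~ao da Veiga, A new regularity class for the Navier--Stokes equations in $\mathbb R^n$, Chinese Ann. Math. Ser. B 16 (1995) 407--412.
\bibitem{BCK} E.~Bru\`e, M.~Colombo, A.~Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.
\bibitem{Andrade} B.~de Andrade, The Navier--Stokes equations with dual-scale hereditary viscosity: supercritical norm inflation and global well-posedness in critical spaces, arXiv:2607.25009.
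\bibitem{AS} B.~de Andrade, M.~G.~de Santana, Abstract integrodifferential equations and applications, arXiv:2602.08691.
\bibitem{ASV} B.~de Andrade, C.~Silva, A.~Viana, $L^q$-solvability for an equation of viscoelasticity in power type materials, Z. Angew. Math. Phys. 72 (2021).
\bibitem{DGPT} F.~Di Plinio, A.~Giorgini, V.~Pata, R.~Temam, Navier--Stokes--Voigt equations with memory in 3D lacking instantaneous kinematic viscosity, J. Nonlinear Sci. 28 (2018) 653--686.
\bibitem{DoiEdwards} M.~Doi, S.~F.~Edwards, The Theory of Polymer Dynamics, Clarendon Press, Oxford, 1986.
\bibitem{EEK} A.~Eikmeier, E.~Emmrich, H.-C.~Kreusler, Nonlinear evolution equations with exponentially decaying memory: Existence via time discretisation, uniqueness, and stability, arXiv:1806.06353.
\bibitem{Engler} H.~Engler, Strong solutions of quasilinear integro-differential equations with singular kernels in several space dimensions, Electron. J. Differential Equations 1995, No.~02, 1--16.
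\bibitem{Galdi} G.~P.~Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, New York, 2011.
\bibitem{GGP} S.~Gatti, C.~Giorgi, V.~Pata, Navier--Stokes limit of Jeffreys type flows, Physica D 203 (2005) 55--79.
\bibitem{Gripenberg} G.~Gripenberg, Weak solutions of hyperbolic-parabolic Volterra equations, Trans. Amer. Math. Soc. 343 (1994) 675--694.
\bibitem{Hill} M.~J.~M.~Hill, On a spherical vortex, Philos. Trans. Roy. Soc. London A 185 (1894) 213--245.
\bibitem{Hopf} E.~Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, Math. Nachr. 4 (1951) 213--231.
\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934) 193--248.
\bibitem{LionsMasmoudi} P.-L.~Lions, N.~Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, Chinese Ann. Math. Ser. B 21 (2000) 131--146.
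\bibitem{Londen} S.-O.~Londen, An existence result on a Volterra equation in a Banach space, Trans. Amer. Math. Soc. 235 (1978) 285--304.
\bibitem{RackeSaal} R.~Racke, J.~Saal, Hyperbolic Navier--Stokes equations II: Global existence of small solutions, Evol. Equ. Control Theory 1 (2012) 217--234.
\bibitem{SK} Y.~Shizuta, S.~Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985) 249--275.
\bibitem{Simon} J.~Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. (4) 146 (1987) 65--96.
\bibitem{Temam} R.~Temam, Navier--Stokes Equations: Theory and Numerical Analysis, North-Holland, Amsterdam, 1977.
\bibitem{Villani} C.~Villani, Hypocoercivity, Mem. Amer. Math. Soc. 202 (2009), no.~950.
\bibitem{ZvyaginOrlov} V.~Zvyagin, V.~Orlov, Weak solvability of fractional Voigt model of viscoelasticity, Discrete Contin. Dyn. Syst. 38 (2018) 6327--6350.
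\end{thebibliography}

\end{document}
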